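# Canonical Landau–Ginzburg models for cominuscule spaces via Chevalley generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Spacek and Wang that expresses Rietsch's mirror of a cominuscule homogeneous space in Plücker coordinates. Removing a box from a Young diagram is the action of a Chevalley generator. A pairing of terms then shows that the box-moving polynomials satisfy the differential equations that characterize the frozen generalized minors. On a suitable Bruhat cell each of these polynomials is a product of two minors, and this identity yields both the numerators of the superpotential and the isomorphism of mirror varieties. The cubic and quartic terms in types $E_6$ and $E_7$ are handled by hand, without Plücker relations.

## 1. Introduction

Let $X=G/P$ be a projective homogeneous space for a simple, simply connected complex group $G$ of rank $n$. A *Landau–Ginzburg (LG) model* for $X$ is a variety with a function, the superpotential, whose Jacobi ring recovers the small quantum cohomology of $X$. Rietsch [Rie08] gave such a model $(X^\vee_{\rm Lie},\mathcal W_{\rm Lie})$ for every $X$. For cominuscule $X=G/P_k$ it was rewritten, one family at a time, in the Plücker coordinates of the Langlands dual space $\mathbb X^\vee=P^\vee\backslash G^\vee$ [MR20, PR13, PR18, PRW16, SW22]. Spacek and Wang [SW24] then found one formula for all families. In this article we give a simpler proof of their theorem.

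We first recall their construction. The Plücker coordinates $p_A$ are indexed by the order ideals $A$ of the minuscule poset $\Lambda$. Each element, or *box*, $b\in\Lambda$ has an index $\operatorname{ind}(b)\in[n]$. Let $A^{+j}$ and $A^{-j}$ be the ideals obtained by adding and removing a box of index $j$. Terms labeled by a nonexistent ideal are zero. Let $\delta_j$ be the derivation with $\delta_jp_A=p_{A^{+j}}$.

Let $\sigma_j$ be the opposition involution of the Dynkin diagram with node $j$ deleted, and let $c_i$ be the coefficient of the $i$th simple root in the highest root of $G$. For $i\ne k$, put $c=c_i$ and
$$i_{-1}=i,\qquad i_0=k,\qquad i_{l+1}=\sigma_{i_l}(i_{l-1}).$$
Let $I_0=\varnothing$, and let $I_l$ be the largest ideal obtained from $I_{l-1}$ by adding boxes of index different from $i_l$. A *move* of index $j$ replaces two entries $A_l,A_m$ of a tuple of ideals, where $l<m$, by $A_l^{-j},A_m^{+j}$. Let $\mathsf P_i$ be the set of tuples $\mathbf A$ reachable from $(I_1,\dots,I_c)$, and let $d(\mathbf A)$ be the least number of moves needed. Define
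$$\mathcal D_i=\sum_{\mathbf A\in\mathsf P_i}(-1)^{d(\mathbf A)}p_{A_1}\cdots p_{A_c},\qquad \mathcal D_0=p_\varnothing,\qquad \mathcal D_k=p_\Lambda. \tag{1.1}$$
We have $c\le3$ except for $i=4$ in type $E_7$. In that case $\mathcal D_4$ means the sum over the 88 tuples listed in [SW24, Appendix A], which we recall in (A.1). This reading is necessary: Remark A.3 shows that allowing all moves would give the wrong quartic.

For example, when $X=\mathrm{LG}(3,6)$ the poset $\Lambda$ is the staircase with rows $3\,/\,23\,/\,123$. Recording ideals by their row lengths, we have
$$\mathcal D_1=p_{(1)}p_{(1,1,1)}-p_\varnothing p_{(1,2,1)},\qquad \delta_2\mathcal D_1=p_{(1,1)}p_{(1,1,1)}-p_\varnothing p_{(1,2,2)}.$$
The box-removing derivations $f_j:p_A\mapsto p_{A^{-j}}$ satisfy $f_3\mathcal D_1=f_2\mathcal D_1=f_1^2\mathcal D_1=0$. Equations of this kind will determine every $\mathcal D_i$.

The minors $\phi_i$, the unipotent group $U_-$, and the torus $U_-^\circ\subset U_-$ with coordinates $(a_b)_{b\in\Lambda}$ are defined in Section 2. We write $a_S=\prod_{b\in S}a_b$. As in [SW24], minors are compared with polynomials on $\mathbb X^\vee$ by evaluating both on $U_-$, where $p_\varnothing=1$.

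**Theorem 1.1** ([SW24, Theorem 1.1]). *Let $X=G/P_k$ be cominuscule.*

**(i)** *We have $\mathcal D_i=\phi_i$ for $0\le i\le n$. These polynomials are the frozen variables of the Geiß–Leclerc–Schröer cluster structure on $\mathbb C[\mathbb X^\vee]$.*

**(ii)** *The sum $D_{\rm ac}$ of the zero divisors of $\mathcal D_0,\dots,\mathcal D_n$ is anticanonical.*

**(iii)** *Put $\mathcal W_0=\delta_k\mathcal D_0/\mathcal D_0=p_\square/p_\varnothing$, and $\mathcal W_i=\delta_{\sigma_k(i)}\mathcal D_i/\mathcal D_i$ for $i\ne0,k$. These are ratios of homogeneous polynomials of equal degree, and on the dense torus $P^\vee\backslash P^\vee U_-^\circ$ they satisfy*
$$\mathcal W_0=\sum_{\operatorname{ind}(b)=k}a_b,\qquad \mathcal W_i=\sum_{\operatorname{ind}(b)=\sigma_k(i)}a_b.$$

**(iv)** *Let $w^P$ and $w''$ be the minimal representatives of $w_0W_P$ and $w_Ps_kW_P$. Then $w'=w^P(w'')^{-1}$ is a minimal coset representative, so it corresponds to an ideal $I'$. On the torus, $\mathcal W_k=q\,p_{I'}/p_\Lambda$ satisfies*
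$$\mathcal W_k=q\,\frac{\sum_{\iota:I'\hookrightarrow\Lambda}a_{\iota(I')}}{a_\Lambda},$$
*where $\iota$ runs over the embeddings that preserve order and indices.*

**(v)** *Put $X^\vee_{\rm can}=\mathbb X^\vee\setminus D_{\rm ac}$ and $\mathcal W_{\rm can}=\sum_{i=0}^n\mathcal W_i$. Then $(X^\vee_{\rm can},\mathcal W_{\rm can})\cong(X^\vee_{\rm Lie},\mathcal W_{\rm Lie})$, and*
$$qH^*(X)_{(q)}\cong\mathbb C[X^\vee_{\rm can}\times\mathbb C_q^*]/\langle\partial\mathcal W_{\rm can}\rangle.$$
*On the torus this model restricts to the Laurent polynomial model of [Spa22].*

The proof in [SW24] computes the weights of the $I_l$ type by type. It then expands $\mathcal D_i$ on the torus and cancels pairs of poset embeddings along cubes in $\mathsf P_i$, and it carries out a second such cancellation for the numerators. The cases $c>2$ are compared with the models of [SW22] modulo Plücker relations. Part (v) uses a presentation of the coordinate ring of a unipotent cell, together with the main theorem of [Spa22].

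We replace these steps by two observations. First, $\phi_i$ is determined up to a scalar by its weight and by differential equations like those in the example (Section 3). The moves pair off the terms of these equations (Section 4). Second, $\mathcal D_i$ factors on a Bruhat cell as $\phi_i$ times a principal minor (Section 5). Differentiating this identity gives (iii), and comparing zero loci gives the isomorphism of varieties (Section 6). The only type-dependent calculations are a parity check for three cubics and the verification of one quartic, both in Appendix A.

**Remark 1.2.** The characterization of matrix coefficients in Section 3 is classical; compare [PRV67] and the indicator systems of [Zhe73]. The weight formulas in Lemmas 2.1 and 3.3 appear in [SW24], which also relates $\mathsf P_i$ for $c=2$ to a minuscule representation of a Levi subgroup. Section 5 uses the Gauss decomposition in the spirit of the twist map [BZ97, FZ99]. Related Plücker formulas for boundary divisors are known in type $A$ [LSZ19, LRYZ24], and for $\mathbb P^{2n-1}$ Liu [Liu26, §3.1] matches the quadrics with principal minors by a determinant calculation. Section 6.1 condenses a calculation from [PR18, Spa22]; see also [LT24, §6] for the superpotential in terms of minors.

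## 2. Preliminaries

### 2.1. Conventions and notation

All calculations take place on the dual side. We take $G^\vee$ to be simply connected, which does not change $\mathbb X^\vee$. The subgroups $B_\pm=TU_\pm$, simple roots $\alpha_j$, fundamental weights $\omega_j$ and Chevalley generators $e_j,f_j,h_j$ are those of $G^\vee$. Thus $\omega_k$ is minuscule and $P^\vee\supset B_+$. Let $N$ be the unipotent radical of $P^\vee$.

Put $x_j(a)=\exp(ae_j)$ and $y_j(a)=\exp(af_j)$. The additive characters $e_j^*$ of $U_+$ and $f_j^*$ of $U_-$ take the value $a$ on $x_j(a)$ and $y_j(a)$ respectively, and vanish on the other simple root subgroups. The elements $\dot s_j=x_j(1)y_j(-1)x_j(1)$ and $\bar s_j=\dot s_j^{-1}$ define lifts $\dot\tau,\bar\tau$ of each $\tau\in W$ through reduced words.

Let $w_j$ be the longest element of $W_j=\langle s_m:m\ne j\rangle$, so that $w_j\omega_m\equiv-\omega_{\sigma_j(m)}$ modulo $\omega_j$ for $m\ne j$. Write $W_P=W_k$ and $w_P=w_k$, and let $W^P$ be the set of minimal representatives of $W/W_P$. Define $i^*$ by $\omega_{i^*}=-w_0\omega_i$, where $w_0$ is the longest element of $W$. Finally, set
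$$w=w_Pw_0=(w^P)^{-1},\qquad C=B_+\dot wB_+,\qquad U_-^P=U_-\cap C.$$

**Lemma 2.1.** *For $i\ne k$ we have $w_P\omega_i=-\omega_{\sigma_k(i)}+c_i\omega_k$.*

*Proof.* The coefficient of $\omega_k$ is $\langle\omega_i,w_Ph_k\rangle$, so it suffices to show that $w_Ph_k$ is the highest coroot $\theta=\sum c_jh_j$. Both have $h_k$-coefficient $1$, so $\theta-w_Ph_k$ is a nonnegative combination of the $h_j$ with $j\ne k$. Applying $w_P$, we see that the coroot $w_P\theta$ is $h_k$ minus such a combination. Hence $w_P\theta=h_k$. ∎

### 2.2. The Lie-theoretic model and the frozen minors

Rietsch's model lives in the adjoint group of $G^\vee$. There the torus $T^P=\{t:\alpha_j(t)=1\text{ for }j\ne k\}$ has the coordinate $q=\alpha_k(t)$. In the conventions of [Spa22, SW24], set
$$\mathcal Z=B_-\bar w_0^{-1}\cap U_+T^P\bar w_PU_-,\qquad \mathcal W_{\rm Lie}(u_+t\bar w_Pu)=\sum_{j=1}^n\bigl(e_j^*(u_+^{-1})+f_j^*(u)\bigr).$$

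**Theorem 2.2** ([Rie08, §4.1, Theorem 4.1, Corollary 4.2, Lemma 5.2]). *The function $\mathcal W_{\rm Lie}$ is well defined. The map $z\mapsto(zB_-,q)$ identifies $\mathcal Z$ with $X^\vee_{\rm Lie}\times\mathbb C_q^*$, where $X^\vee_{\rm Lie}=(B_+\dot w_PB_-\cap B_-\dot w_0B_-)/B_-$. The quotient of $\mathbb C[\mathcal Z]$ by the derivatives of $\mathcal W_{\rm Lie}$ along $X^\vee_{\rm Lie}$ is $qH^*(X)_{(q)}$.*

The next lemma is [PR18, Proposition 5.1] for quadrics. We include a proof for all types.

**Lemma 2.3.** *Each $z\in\mathcal Z$ is uniquely of the form $u_+t\bar w_Pu$ with $u_+\in N$, $t\in T^P$ and $u\in U_-$. The map $z\mapsto(u,t)$ is an isomorphism $\mathcal Z\cong U_-^P\times T^P$.*

*Proof.* By the Bruhat decomposition, these factors identify $U_+T^P\bar w_PU_-$ with $N\times T^P\times U_-$. The product lies in $B_-\bar w_0^{-1}=\bar w_0^{-1}B_+$ exactly when $uB_+=u'\dot wB_+$, where $u'=(t\bar w_P)^{-1}u_+^{-1}(t\bar w_P)\in N$. Since $u'\mapsto u'\dot wB_+$ is an isomorphism $N\to C/B_+$, this condition says that $u\in C$ and determines $u_+$ as a regular function of $(u,t)$. ∎

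Let $v_i^+\in V(\omega_i)$ be a highest weight vector, and let $\langle v,v'\rangle$ denote the coefficient in $v$ of an extremal weight vector $v'$. For $i\in[n]$, define
$$\phi_i(g)=(-1)^h\langle g^{-1}\bar w_Pv_i^+,\bar w_0v_i^+\rangle,\qquad \psi_i(g)=\langle g^{-1}v_i^+,v_i^+\rangle,\qquad \phi_0=\psi_k,$$
where $h$ is the height of $w_P\omega_i-w_0\omega_i$.

We recall the frozen variables of [GLS08, GLS11]; see [Dem11] for the non-simply-laced types. After transposing from $U_+$ to $U_-$, they are the minors $u\mapsto\langle uv_j^+,\bar wv_j^+\rangle$ for $j\in[n]$. The frozen variables of $\mathbb C[\mathbb X^\vee]$ are by definition $p_\varnothing$ and the homogeneous lifts of these minors of least degree [GLS08, §10].

### 2.3. Minuscule posets and toric coordinates

Let $V$ be the minuscule representation with lowest weight $-\omega_k$. We use the following standard facts [Pro84, Ste96, Gre13].

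Boxes of $\Lambda$ with equal or adjacent indices are comparable, and the indices of a covering pair are adjacent. Ideals $A$ correspond bijectively to elements $w(A)\in W^P$. The linear extensions of $A$ spell, from right to left, exactly the reduced words of $w(A)$.

The space $V$ has a basis $v_A$ of distinct weights $\mu_A=w(A)(-\omega_k)$, with
$$e_jv_A=v_{A^{+j}},\qquad f_jv_A=v_{A^{-j}}.$$
The number $\langle\mu_A,h_j\rangle$ is $+1$ if $A^{-j}$ exists, $-1$ if $A^{+j}$ exists, and $0$ otherwise. In the last two cases $\dot s_jv_A$ equals $v_{A^{+j}}$ and $v_A$ respectively. It follows that for $A\subset B$,
$$\langle f_{j_1}\cdots f_{j_m}v_B,v_A\rangle=\begin{cases}1&\text{if }s_{j_m}\cdots s_{j_1}\text{ is a reduced word for }w(B)w(A)^{-1},\\0&\text{otherwise.}\end{cases}\tag{2.1}$$

The Plücker coordinates are $p_A(g)=\langle gv_A,v_\varnothing\rangle$. They satisfy $p_A(bg)=\omega_k(b)^{-1}p_A(g)$ for $b\in B_+$. Let $G^\vee$ and its Lie algebra act on functions by right translation. Then $v_A\mapsto p_A$ is equivariant. Hence $p_A$ has weight $\mu_A$, *the derivation $\delta_j$ is the action of $e_j$*, and $f_j$ is the derivation that removes a box of index $j$.

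Choose a linear extension $b_1,\dots,b_\ell$ of $\Lambda$, with indices $r_1=k,r_2,\dots,r_\ell$, so that $w=s_{r_1}\cdots s_{r_\ell}$. The map
$$(a_b)\longmapsto u=y_{r_1}(a_{b_1})\cdots y_{r_\ell}(a_{b_\ell})\tag{2.2}$$
embeds $(\mathbb C^*)^\ell$ as a dense open subset $U_-^\circ\subset U_-^P$ [BZ97, FZ99]. On this torus,
$$f_j^*(u)=\sum_{\operatorname{ind}(b)=j}a_b,\qquad p_A(u)=\sum_{\iota:A\hookrightarrow\Lambda}a_{\iota(A)}.\tag{2.3}$$
The first formula is immediate. For the second, note that $y_j(a)$ acts on $V$ as $1+af_j$. By (2.1), $p_A(u)$ is the sum of the $a_S$ for which the indices of $S$, in the chosen order, spell a linear extension of $A$. The resulting map $A\to S$ preserves order, because covering pairs have adjacent indices and therefore comparable images. Conversely, an embedding pulls the chosen order back to a linear extension of $A$, and it is determined by its image.

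## 3. Characterizing the generalized minors

We begin by rewriting $\phi_i$ as a matrix coefficient of a highest weight vector.

**Lemma 3.1.** *For $i\in[n]$ we have $\phi_i(g)=\langle gv_{i^*}^+,\bar wv_{i^*}^+\rangle$. On $U_-^\circ$ this function is a monomial with coefficient $1$. Moreover,*
$$\phi_i(bgu_+)=(w_P\omega_i)(b)^{-1}\phi_i(g)\ne0\qquad\text{for }g\in C,\ b\in B_+,\ u_+\in U_+.\tag{3.1}$$

*Proof.* Since $V(\omega_i)^*=V(\omega_{i^*})$ and $-w_P\omega_i=w\omega_{i^*}$, the two matrix coefficients agree up to a nonzero scalar. For $g\in C$, the vector $gv_{i^*}^+$ is a nonzero multiple of $\bar wv_{i^*}^+$ plus vectors of higher weight. This gives (3.1). Both functions are therefore polynomials without zeros on $U_-^\circ$, hence monomials.

When the lift of a reduced word is applied to a highest weight vector, each $\bar s_j$ acts as a divided power $f_j^{(m)}=f_j^m/m!$. Thus
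$$\bar w_0v_i^+=f_{r_\ell}^{(m_\ell)}\cdots f_{r_1}^{(m_1)}\bar w_Pv_i^+\qquad\text{with }m_1+\dots+m_\ell=h.$$
Expanding the inverse of (2.2), we find that $a_{b_1}^{m_1}\cdots a_{b_\ell}^{m_\ell}$ has coefficient $(-1)^h(-1)^h=1$ in $\phi_i$. The same argument, applied to $\bar wv_{i^*}^+$ and to (2.2) itself, gives coefficient $1$ for the other function. So the scalar is $1$. ∎

**Proposition 3.2.** *Let $i\in[n]$, and let $F\in\mathbb C[\mathbb X^\vee]$ be homogeneous of degree $c$ and weight $\omega_{i^*}+w_P\omega_i-c\,\omega_k$. Suppose that*
$$f_jF=0\quad(j\ne i^*),\qquad f_{i^*}^2F=0,\tag{3.2}$$
*and that some monomial has coefficient $1$ in $F|_{U_-^\circ}$. Then $F=\phi_i$ on $U_-$.*

*Proof.* The annihilator of $v_{i^*}^+$ in the enveloping algebra $U(\mathfrak u_-)$ is the left ideal generated by the operators in (3.2) [Hum72, §21.4]. Hence $\eta(zv_{i^*}^+)=(zF)(1)$, for $z\in U(\mathfrak u_-)$, defines a linear functional on $V(\omega_{i^*})$. Exponentiating gives $F(u)=\eta(uv_{i^*}^+)$ for $u\in U_-$.

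At the identity, only $p_\varnothing$ is nonzero. For $z$ a weight vector, $(zF)(1)$ therefore vanishes unless $zF$ has weight $-c\,\omega_k$, that is, unless $zv_{i^*}^+$ has weight $-w_P\omega_i=w\omega_{i^*}$. This weight space is a line, so $F|_{U_-}$ is a multiple of $\phi_i$. By Lemma 3.1 the multiple is $1$. ∎

Since $v_\Lambda$ is a highest weight vector of weight $\omega_{k^*}$ and $p_\Lambda|_{U_-^\circ}=a_\Lambda$, we obtain at once
$$\phi_k=p_\Lambda\qquad\text{and}\qquad\phi_0=1=p_\varnothing\qquad\text{on }U_-.\tag{3.3}$$
For the other minors we need the weights $\mu_l=\mu_{I_l}$. Until the end of Section 5, fix $i\in[n]\setminus\{k\}$ and put $c=c_i$.

**Lemma 3.3.** *We have $\mu_l=\omega_{i_{l+1}}-\omega_{i_l}$ for $1\le l\le c$. Moreover, $I_{c+1}=\Lambda$ and $i_{c+1}=i^*$.*

*Proof.* By construction, $\mu_l$ is the $W_{i_l}$-dominant element of $W_{i_l}\mu_{l-1}$. Suppose that $\mu_{l-1}\equiv-\omega_{i_{l-1}}$ modulo $\omega_{i_l}$, as is the case for $l=1$. Then $\mu_l=w_{i_l}\mu_{l-1}\equiv\omega_{i_{l+1}}$ modulo $\omega_{i_l}$. If $I_l\ne\Lambda$, some box can be added to $I_l$, which forces $\mu_l=\omega_{i_{l+1}}-\omega_{i_l}$ and $I_{l+1}\supsetneq I_l$. So the formula holds for $1\le l\le m$, where $I_{m+1}$ is the first ideal equal to $\Lambda$.

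Put $\lambda_l=\omega_{i_{l+1}}+(m-l)\mu_l$ for $0\le l\le m$. For $l\ge1$ we have
$$w_{i_l}\lambda_{l-1}=\omega_{i_l}+(m-l+1)\mu_l=\lambda_l,$$
and $w_{i_{m+1}}$ fixes $\lambda_m=\omega_{i_{m+1}}$. Hence $\tau=w_0w_{i_{m+1}}\cdots w_{i_1}$ sends $\lambda_0$ to the antidominant weight $w_0\omega_{i_{m+1}}$. It also fixes $\mu_0=-\omega_k$, so $\tau\in W_P$. As $\lambda_0=\omega_{i_1}-m\omega_k$ is $W_P$-dominant, we must have $\tau\lambda_0=w_P\lambda_0$. By Lemma 2.1 this reads
$$w_0\omega_{i_{m+1}}=-\omega_i+(c-m)\omega_k.$$
The left side is minus a fundamental weight and $i\ne k$. Therefore $m=c$ and $i_{c+1}=i^*$. ∎

## 4. Plücker coordinate denominators from the lowering operators

Moves preserve the total weight of a tuple. By Lemmas 3.3 and 2.1, the polynomial $\mathcal D_i$ therefore has weight
$$\omega_{i^*}-\omega_{i_1}=\omega_{i^*}+w_P\omega_i-c\,\omega_k,$$
as Proposition 3.2 requires. We now check the other two hypotheses.

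**Lemma 4.1.** *The monomial $a_{I_1}\cdots a_{I_c}$ has coefficient $1$ in $\mathcal D_i|_{U_-^\circ}$.*

*Proof.* Let $\mathbf n(A)\in\mathbb Z^n$ count the boxes of each index in $A$; this vector determines $A$. Give $a_b$ degree $2m-1$ when $b$ is the $m$th smallest box of its index. By (2.3), the lowest-degree part of $p_A$ is $a_A$, of degree $|\mathbf n(A)|^2$. Since $I_1\subset\dots\subset I_c$, no move decreases $\sum_l\mathbf n(I_l)\cdot\mathbf n(A_l)$. For $\mathbf A\in\mathsf P_i$ this gives
$$\sum_l|\mathbf n(A_l)|^2-\sum_l|\mathbf n(I_l)|^2\ \ge\ \sum_l|\mathbf n(A_l)-\mathbf n(I_l)|^2.$$
So only the initial tuple contributes in lowest degree. ∎

**Lemma 4.2.** *If $c\le3$, then $\mathcal D_i$ satisfies (3.2).*

*Proof.* Let $\mathsf Q$ be the set of $c$-tuples of total weight $\omega_{i^*}-\omega_{i_1}$ with $A_1\subset I_1$ and $A_c\supset I_c$. The first containment says that $A_1$ has no box of index $i_1$. The second says that $A_c$ has every box of index $i^*$. Indeed, by Lemma 3.3, $I_c$ contains all those boxes and its only maximal box is one of them. The set $\mathsf Q$ is closed under moves, so it contains $\mathsf P_i$.

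The *$j$-signature* of a tuple is the sequence of signs $\langle\mu_{A_l},h_j\rangle$, with zeros omitted. On $\mathsf Q$ its sum is $\langle\omega_{i^*}-\omega_{i_1},h_j\rangle$. Also, $A_1$ contributes no $+$ when $j=i_1$, and $A_c$ contributes no $-$ when $j=i^*$. As $c\le3$, the possible signatures are as follows.

| index | unpaired signatures | paired signatures |
|---|---|---|
| $j\ne i_1,i^*$ | empty | $(+,-)\to(-,+)$ |
| $j=i_1\ne i^*$ | $(-)$ | $(-,+,-)\to(-,-,+)$ |
| $j=i^*\ne i_1$ | $(+)$ | $(+,-,+)\to(-,+,+)$ |
| $j=i_1=i^*$ | empty, $(-,+)$ | none |

Each arrow is a move of index $j$. Reversing an arrow also stays in $\mathsf Q$, since it neither adds a box of index $i_1$ to $A_1$ nor removes one of index $i^*$ from $A_c$. So the arrows match in pairs all tuples of $\mathsf Q$ whose $j$-signature is in the last column.

We claim that $\mathsf Q=\mathsf P_i$. If $A_1\ne I_1$, then $A_1$ contributes a $-$ for some $j\ne i_1$. If $A_c\ne I_c$, then $A_c$ contributes a $+$ for some $j\ne i^*$. In either case the table shows that the tuple is the target of a move within $\mathsf Q$. If neither holds, the total weight forces it to be the initial tuple. Moves increase $\sum_l l\,|A_l|$, so reversing them terminates, and the claim follows.

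Every move raises $d$ by exactly one. For $c\le2$ this holds because $d(\mathbf A)=|I_1\setminus A_1|$, and for $c=3$ it is Lemma A.1. Hence paired tuples have opposite signs in $\mathcal D_i$.

The derivation $f_j$ changes one $+$ to $-$ in all possible ways. In the first two rows, it kills the unpaired monomials and sends the two members of a pair to the same monomial. In the last two rows, $f_j^2$ kills the unpaired monomials and takes equal values on the members of a pair. This proves (3.2). ∎

**Theorem 4.3.** *We have $\mathcal D_i=\phi_i$ on $U_-$.*

*Proof.* Apply Proposition 3.2, using Lemma 4.1 together with Lemma 4.2 if $c\le3$, or Lemma A.2 if $c=4$. ∎

## 5. Using a factorization to obtain the numerators

By duality, $\psi_j(g)=\langle gv^-,v^-\rangle$, where $v^-$ is a lowest weight vector of weight $-\omega_j$. In particular $\psi_k=p_\varnothing$ on all of $G^\vee$. For $b\in B_+$ and $u\in U_-$ we have
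$$\psi_j(bgu)=\omega_j(b)^{-1}\psi_j(g),\qquad \psi_j(u\,x_j(a))=1+af_j^*(u).\tag{5.1}$$
The second equation follows from $x_j(a)v^-=v^-+ae_jv^-$ and $f_je_jv^-=v^-$. The first shows that $\psi_j$ is nonzero on $B_+\dot\tau U_-$ if $\tau\omega_j=\omega_j$, and zero there otherwise. Hence
$$B_+U_-=\{\psi_1\cdots\psi_n\ne0\}.\tag{5.2}$$

**Proposition 5.1.** *On the Bruhat cell $C$ we have $\mathcal D_i=\phi_i\,\psi_{\sigma_k(i)}$.*

*Proof.* The two sides agree on $U_-^P$, by Theorem 4.3 and because $\psi_j=1$ on $U_-$. Under left multiplication by $b\in B_+$, both are multiplied by $\omega_k(b)^{-c}$; for the right side, use (3.1), (5.1) and Lemma 2.1. So they agree on $B_+U_-^P=C\cap B_+U_-$, a nonempty open subset of the irreducible variety $C$. ∎

**Corollary 5.2.** *On $U_-^P$ we have $\mathcal W_i=f^*_{\sigma_k(i)}$ and $\mathcal W_0=f_k^*$.*

*Proof.* Let $j=\sigma_k(i)$ and $u\in U_-^P$. The curve $u\,x_j(a)$ lies in $C$, and $\phi_i$ is a nonzero constant along it. Therefore
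$$\mathcal D_i(u\,x_j(a))=\mathcal D_i(u)\bigl(1+af_j^*(u)\bigr).$$
Differentiate at $a=0$ and recall that $\delta_j=e_j$. For $\mathcal D_0=\psi_k$, differentiate (5.1) directly. ∎

## 6. Proof of main theorem

### 6.1. The quantum term

**Proposition 6.1.** *We have $w'\in W^P$. For $z=u_+t\bar w_Pu\in\mathcal Z$ as in Lemma 2.3,*
$$e_k^*(u_+^{-1})=q\,\frac{p_{I'}(u)}{p_\Lambda(u)},\qquad e_j^*(u_+^{-1})=0\quad(j\ne k).$$

*Proof.* The second equation holds because $u_+\in N$. Let $I''$ be the ideal of $w''$. The weight $\mu_\square=-\omega_k+\alpha_k$ is $W_P$-antidominant. So along a reduced word of $w_P$ applied to $v_\square$, each $\dot s_j$ adds a box or does nothing, and $\dot w_Pv_\square=v_{I''}$. Thus $\bar w_P=\dot w_P^{-1}$ sends $v_{I''}$ to $v_\square$ and fixes $v_\varnothing$.

Lift $t$ to $G^\vee$. Since $z\in B_-\bar w_0^{-1}$, the vector $t\bar w_Puv_\Lambda$ is a nonzero multiple of
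$$u_+^{-1}v_\varnothing=v_\varnothing+e_k^*(u_+^{-1})v_\square+\cdots.$$
Comparing these two coefficients gives $e_k^*(u_+^{-1})=q\,\langle uv_\Lambda,v_{I''}\rangle/p_\Lambda(u)$.

The weight $\mu_{I''}$ is $W_P$-dominant, so only a box of index $k$ can be added to $I''$. By (2.1), every nonempty reduced word of $w'=w(\Lambda)w(I'')^{-1}$ then ends in $s_k$. Hence $w'\in W^P$. Applying (2.1) to the pairs $I''\subset\Lambda$ and $\varnothing\subset I'$ now gives $\langle uv_\Lambda,v_{I''}\rangle=p_{I'}(u)$ on $U_-$. ∎

### 6.2. The canonical mirror variety

**Proposition 6.2.** *The map $u\mapsto P^\vee u$ is an isomorphism $U_-^P\to X^\vee_{\rm can}$.*

*Proof.* The element $w$ is minimal in $W_Pw_0$. So the projection identifies $B_+\backslash C$ with the open Schubert cell $P^\vee\backslash P^\vee\dot w_0B_+=\{p_\Lambda\ne0\}$. By (5.2), the open embedding $U_-\to B_+\backslash G^\vee$ identifies $U_-^P$ with the open subset $\{\psi_1\cdots\psi_n\ne0\}$ of this cell. Now $\psi_k=\mathcal D_0$. For $i\in[n]\setminus\{k\}$, Proposition 5.1 and (3.1) show that $\psi_{\sigma_k(i)}$ and $\mathcal D_i$ have the same zeros on $C$. So this open subset is $X^\vee_{\rm can}$. ∎

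### 6.3. The canonical superpotential

*Proof of Theorem 1.1.* By Proposition 6.2, $U_-^\circ$ maps isomorphically onto a dense torus in $\mathbb X^\vee$.

(i) The equalities are (3.3) and Theorem 4.3. By Lemma 3.1, $\phi_1,\dots,\phi_n$ are the frozen minors. To see that their lifts $\mathcal D_1,\dots,\mathcal D_n$ have least degree, we show that none is divisible by $p_\varnothing$. The point $\dot s_ky_{r_2}(1)\cdots y_{r_\ell}(1)$ lies in $C\cap\dot s_kU_-$. There $p_\varnothing=\psi_k$ vanishes, while $p_\Lambda$ and the other $\psi_j$ do not. By Proposition 5.1, none of $\mathcal D_1,\dots,\mathcal D_n$ vanishes at this point.

(ii) The hyperplane bundle corresponds to $\omega_k$. The anticanonical bundle corresponds to the sum of the roots of $N$, which is $\rho+w_P\rho$ for $\rho=\sum_j\omega_j$. By Lemma 2.1,
$$\rho+w_P\rho=\Bigl(2+\sum_{i\in[n]\setminus\{k\}}c_i\Bigr)\omega_k=\Bigl(\sum_{i=0}^n\deg\mathcal D_i\Bigr)\omega_k.$$
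Each $\mathcal D_i$ is nonzero by (i), so $D_{\rm ac}$ is anticanonical.

(iii) The $\delta_j$ preserve degree, and the formulas follow from Corollary 5.2 and (2.3).

(iv) This follows from Proposition 6.1 and (2.3).

(v) Theorem 2.2, Lemma 2.3 and Proposition 6.2 give isomorphisms over $\mathbb C_q^*$,
$$X^\vee_{\rm Lie}\times\mathbb C_q^*\cong\mathcal Z\cong U_-^P\times\mathbb C_q^*\cong X^\vee_{\rm can}\times\mathbb C_q^*.$$
Since $\sigma_k$ permutes $[n]\setminus\{k\}$, Corollary 5.2 and Proposition 6.1 give
$$\mathcal W_{\rm can}=\sum_{j=1}^nf_j^*(u)+e_k^*(u_+^{-1})=\mathcal W_{\rm Lie}.$$
The statement about quantum cohomology now follows from Theorem 2.2. On the torus, (iii) and (iv) give $\mathcal W_{\rm can}=\sum_ba_b+q\sum_\iota a_{\iota(I')}/a_\Lambda$. As in the proof of (2.3), the embeddings $\iota$ correspond to the reduced subwords for $w'$ in the chosen word for $w^P$. So this is the Laurent polynomial of [Spa22, (1.1)]. ∎

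## Appendix A. Cubic and quartic terms

We have $c=3$ for $i=4$ in $E_6$ and for $i=3,5$ in $E_7$, and $c=4$ for $i=4$ in $E_7$. By symmetry we may take $k=6$ in $E_6$. The two posets, increasing to the right and downward, are
$$
\begin{matrix}6&5&4&3&1&&&\\&&2&4&3&&&\\&&&5&4&2&&\\&&&6&5&4&3&1\end{matrix}
\qquad\text{and}\qquad
\begin{matrix}7&6&5&4&3&1&&&\\&&&2&4&3&&&\\&&&&5&4&2&&\\&&&&6&5&4&3&1\\&&&&7&6&5&4&3\\&&&&&&&2&4\\&&&&&&&&5\\&&&&&&&&6\\&&&&&&&&7\end{matrix}
$$
We record ideals by their row lengths. In $E_7$, let $\bar A$ be the reflection of $\Lambda\setminus A$ in the antidiagonal. This involution exchanges adding and removing a box of any given index.

### The cubics

**Lemma A.1.** *If $c=3$, every move in $\mathsf P_i$ raises $d$ by one.*

*Proof.* It suffices to give a statistic that every move raises by one. Put $s=|I_1\setminus A_1|$ and $t=|A_3\setminus I_3|$.

In $E_6$, the indices in $I_1$ are $6,5$ and those in $\Lambda\setminus I_3$ are $3,1$. No move goes from the first entry to the third, so $s+t$ is such a statistic.

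In $E_7$ with $i=3$, the indices in $I_1$ are $7,6$, we have $I_2=(6,3,3)$, and $\Lambda\setminus I_3$ is the chain $2,4,5,6,7$. If $t\le2$, again no move goes from the first entry to the third. If $t\ge3$, then $A_2$ has the same boxes of indices $1,\dots,5$ as $(6,3)$. This forces $A_2=(6,3)$, so every further move goes from the first entry to the third. Hence $s+\min(t,3)$ is such a statistic.

Finally, $(A_1,A_2,A_3)\mapsto(\bar A_3,\bar A_2,\bar A_1)$ preserves moves and takes the initial tuple for $i=3$ to the one for $i=5$. ∎

### The quartic

Let $i=4$ in $E_7$. Then $i^*=4$, and the initial tuple is $\bigl((3),(6,3),\overline{(6,3)},\overline{(3)}\bigr)$. The 88 tuples of [SW24, Appendix A] form two families:
$$\bigl((3-m),(\nu,1^m),\overline{(\nu,1^{m'})},\overline{(3-m')}\bigr)\qquad\text{and}\qquad\bigl((3-m),A,\bar A,\overline{(3-m)}\bigr),$$
where $0\le m,m'\le3$, $\nu\in\{(6,3),(6,2),(5,2)\}$ and $A\subset(6,1)$. They are reached by $m+m'+9-|\nu|$ and $m+9-|A|$ moves respectively, and carry the corresponding signs.

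We calculate in the polynomial ring on the symbols $p_A$. The involution $p_A\mapsto\bar p_A=p_{\bar A}$ of this ring exchanges $e_j$ and $f_j$. Put
$$Y_\nu=\sum_{m=0}^3(-1)^mp_{(3-m)}p_{(\nu,1^m)},\qquad S_B=\sum_{A\subset B}(-1)^{|B\setminus A|}p_A\bar p_A.$$
Dropping parentheses and commas from subscripts, the signed sum of the 88 monomials is
$$\mathcal D_4=Y_{63}\bar Y_{63}-Y_{62}\bar Y_{62}+Y_{52}\bar Y_{52}+S_3S_{61}.\tag{A.1}$$

**Lemma A.2.** *We have $f_j\mathcal D_4=0$ for $j\ne4$, and $f_4^2\mathcal D_4=0$.*

*Proof.* In $f_jS_B$, the contributions of $A$ and $A^{+j}$ cancel whenever both lie in $B$. This leaves
$$f_jS_B=\sum_{A\subset B,\ A^{+j}\not\subset B}(-1)^{|B\setminus A|}p_A\bar p_{A^{+j}}.$$
Only a box of index $4$ can be added to $(3)$ or $(6,1)$. Hence $f_jS_3=f_jS_{61}=0$ for $j\ne4$, while
$$f_4S_3=p_3\bar p_4,\qquad f_4S_{61}=p_{61}\bar p_{62}-p_{51}\bar p_{52}.$$

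The operators $e_j$ and $f_j$ kill each $Y_\nu$ for $j=5,6,7$, because two consecutive terms cancel. For $j=1,2,3$, their only nonzero values on the $Y_\nu$ are
$$f_3Y_{63}=Y_{62},\quad e_3Y_{62}=Y_{63},\quad f_1Y_{62}=Y_{52},\quad e_1Y_{52}=Y_{62}.$$
Substituting in (A.1) gives $f_j\mathcal D_4=0$ for $j\ne4$.

For $j=4$ we have
$$f_4Y_{63}=0,\quad f_4Y_{62}=p_3p_{61},\quad f_4Y_{52}=p_3p_{51},\quad f_4\bar Y_{62}=\bar p_4\bar p_{62},\quad f_4\bar Y_{52}=\bar p_4\bar p_{52}.$$
No monomial of $Y_\nu$, $\bar Y_\nu$ or $S_B$ has a removable box of index $4$ in both factors, so $f_4^2$ kills all these quadrics. Therefore
$$\tfrac12f_4^2\mathcal D_4=-p_3p_{61}\bar p_4\bar p_{62}+p_3p_{51}\bar p_4\bar p_{52}+p_3\bar p_4\,(p_{61}\bar p_{62}-p_{51}\bar p_{52})=0.\qquad∎$$

**Remark A.3.** Allowing all moves produces further tuples, such as $\mathbf B=\bigl((2),(6,3),\overline{(6,3)},\overline{(2)}\bigr)$, and the resulting sum is not $\phi_4$. To see this, repeat the proof of Lemma 4.1 with the boxes of index $5$ given degree zero. The lowest-degree terms then come from the tuples reached by moves of index $5$ alone. These are $\mathbf B$ and the four listed tuples with $\nu=(6,3)$ and $m,m'\le1$, which keep their signs. The contribution of $\mathbf B$ is nonzero, so the unrestricted sum differs from (A.1) on the torus.
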